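\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mcF}{\mathcal F}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcG}{\mathcal G}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcR}{\mathcal R}
\newcommand{\mbQ}{\mathbb Q}
\newcommand{\mbP}{\mathbb P}
\newcommand{\M}{\mathbf M}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\title[Foliated Reid--Fukuda theorem]{A basepoint free theorem of Reid--Fukuda type for algebraically integrable foliations}
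\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\mcF,B)$ be a log canonical foliated pair on a projective variety of klt type, with $\mcF$ algebraically integrable. We prove that a nef divisor $K_\mcF+B+A$ is semiample as soon as $A$ is nef and log big. Earlier basepoint free theorems for foliations require $A$ to be ample. As applications, we obtain abundance for nef and log big foliated log canonical divisors and a vanishing theorem.
\end{abstract}

\maketitle

\section{Introduction}

Cascini and Spicer \cite[Conjecture 4.1]{CS23} conjectured a basepoint free theorem for algebraically integrable foliations: if $(\mcF,B)$ is F-dlt, $(X,B)$ is klt, $A$ is ample and $K_\mcF+B+A$ is nef, then $K_\mcF+B+A$ is semiample. For $\mbQ$-factorial $X$ this is the main theorem of Chaudhuri and Das \cite{CD}, and it was also proved by Chen, Han, Liu and Xie \cite{CHLX}. Liu, Meng and Xie \cite{LMX} treated lc foliated pairs such that $(X,\Delta)$ is klt for some $0\le\Delta\le B$, and the theory was extended to all varieties of klt type in \cite{CHL24,CHL25}. For foliations on threefolds, see \cite{CS21,CM,CS25}.

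In all these results $A$ is ample. The classical theorem asks for less. For klt pairs it suffices that $A$ be nef and big. For lc pairs it suffices that $A$ be nef and \emph{log big}, that is, big on $X$ and on every lc center. The latter statement goes back to Reid and Fukuda and was proved by Fujino \cite{FujRF}. We prove its foliated version.

\begin{theorem}[=Theorem \ref{bpf}]\label{main}
Let $X$ be a normal projective variety of klt type and $(\mcF,B)$ an lc foliated pair on $X$, with $\mcF$ algebraically integrable. Let $L$ be a nef Cartier divisor such that $aL-(K_\mcF+B)$ is nef and log big with respect to $(\mcF,B)$ for some $a>0$. Then $|mL|$ is basepoint free for all $m\gg0$.
\end{theorem}

The lc centers here include the invariant ones (Definition \ref{logbig}). For the foliation by points every proper subvariety is an lc center, and Theorem \ref{main} amounts to the Nakai--Moishezon criterion. For $\mcF=T_X$ it is the Reid--Fukuda theorem on varieties of klt type. The conclusion can fail if bigness fails on a single lc center, even for a smooth foliation on a smooth threefold (Example \ref{sharp}). The theorem also does not follow from the ample case by perturbing $B$: the image of the resulting contraction need not be of klt type, whereas it always is in the ample case (Corollary \ref{cont} and Example \ref{nonklt}).

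Theorem \ref{main} is deduced from the following comparison between $K_\mcF$ and $K_X$.

\begin{theorem}[=Theorem \ref{structure}]\label{main2}
Let $X$ and $(\mcF,B)$ be as above. Suppose that $A$ is nef and log big and that $L=K_\mcF+B+A$ is nef. Then there are $N>0$ and a generalized lc pair $(X,\Theta,\M)$ with $\Theta\ge B$ and
\[
K_X+\Theta+\M_X\sim_\mbQ K_\mcF+B+NL,
\]
all of whose lc places are non-invariant lc places of $(\mcF,B)$.
\end{theorem}

The proofs in the ample case rest on the foliated cone theorem, which says little when $K_\mcF+B$ is trivial on the curves to be contracted. We work instead on a locally stable family of leaves $Y\to Z$, a base change of the core model of \cite{LMX}. The divisor $L$ is semiample over $Z$, and the difficulty lies in the points of $X$ through which infinitely many leaves pass. We show that the klt condition on $X$ makes $K_Z$ plus a \emph{local} discriminant negative on the set of such leaves (Proposition \ref{cbf}). This is a local variant of the canonical bundle formula of Kawamata and Ambro, suggested by Kiselman's minimum principle. We then glue the local discriminants by an algebraic form of Richberg's patching of plurisubharmonic functions (Proposition \ref{glue}). Log bigness supplies the cut-off functions.

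We close with an application to abundance, which is false for general algebraically integrable foliations \cite{ACSS}.

\begin{theorem}[=Corollary \ref{abundance}]
Let $X$ and $(\mcF,B)$ be as above. If $K_\mcF+B$ is nef and log big, then it is semiample.
\end{theorem}

We consider only projective varieties and $\mbQ$-divisors, while \cite{CHLX,LMX} also treat the relative setting and $\mathbb R$-divisors. We do not know whether Theorem \ref{main} holds when $X$ is merely lc, or when $\mcF$ is not algebraically integrable.

\section{Preliminaries}

We work over $\mathbb C$, and divisors have rational coefficients. A normal variety $X$ is \emph{of klt type} if $(X,\Delta_X)$ is klt for some $\Delta_X\ge0$. A \emph{non-klt center} of a pair is the center of a divisor of log discrepancy $\le0$. It is an \emph{lc center} if the pair is lc at its generic point. On the open set where a pair with effective boundary is lc, an intersection of lc centers is a union of lc centers \cite[Theorem 9.1]{Fuj11}. A \emph{stratum} of an slc pair is an irreducible component or the image of an lc center of its normalization.

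\begin{definition}[Foliated pairs]
A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\mcF\subseteq T_X$ closed under the Lie bracket, and $\mcO_X(K_\mcF)=\det\mcF^*$. It is \emph{algebraically integrable} if it is generically the relative tangent sheaf of a dominant rational map. A \emph{foliated pair} $(\mcF,B)$ has $B\ge0$ and $K_\mcF+B$ $\mbQ$-Cartier.

Let $g\colon X'\to X$ be a dominant generically finite morphism from a normal variety, let $\mcF'=g^{-1}\mcF$, and write $K_{\mcF'}+B'=g^*(K_\mcF+B)$. For a prime divisor $E\subseteq X'$, put $\epsilon(E)=0$ if $E$ is $\mcF'$-invariant and $\epsilon(E)=1$ otherwise, and set
\[
a_\mcF(E)=\epsilon(E)-\mult_EB'.
\]
The pair is \emph{lc} if $a_\mcF(E)\ge0$ for all prime divisors $E$ over $X$.
\end{definition}

\begin{definition}[Log big divisors]\label{logbig}
An \emph{lc place} of an lc foliated pair $(\mcF,B)$ is a prime divisor $E$ over $X$, invariant or not, with $a_\mcF(E)=0$. Its center on $X$ is an \emph{lc center}. A $\mbQ$-Cartier divisor is \emph{log big} if it is big on $X$ and on every lc center. The same words are used, also relatively, for generalized pairs.
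\end{definition}

\begin{lemma}\label{val}
Let $g\colon X'\to X$ and $E$ be as above.
\begin{enumerate}
\item If $\ord_E$ restricts to $e\cdot\ord_{E_0}$ on $\mathbb C(X)$, then $a_\mcF(E)=e\cdot a_\mcF(E_0)$.
\item Suppose that $\mcF'$ is induced by a dominant morphism $f\colon X'\to Z$ and that $(Z,\Sigma)$ is log smooth. Write $K_{X'}+\Theta'=g^*(K_\mcF+B)+f^*(K_Z+\Sigma)$. Then $a_\mcF(E)\le1-\mult_E\Theta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the rank of $\mcF$. At a general point of $E$, the foliation is smooth and is either tangent or transverse to $E$. So the restrictions to $\mcF'$ of the forms in $\Omega^r_{X'}(\log E)$ generate $\mcO(K_{\mcF'}+\epsilon(E)E)$ there. Logarithmic forms along $E_0$ generate those along $E$, which gives (1). The wedge product with the pullback of a generator of $\omega_Z(\Sigma)$ sends $\Omega^r_{X'}(\log E)$ into $\omega_{X'}(E)$ and depends only on the restriction to $\mcF'$. Hence $K_{\mcF'}+\epsilon(E)E+f^*(K_Z+\Sigma)\le K_{X'}+E$ along $E$, which is (2).
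\end{proof}

We will use the following three results.

\begin{theorem}[{\cite[Theorem 1.4]{Xie}, \cite[Theorem 1.1]{CLX}}]\label{RF}
Let $(V,\Theta,\M)$ be a generalized lc pair, $\pi\colon V\to U$ a projective morphism and $D$ a Cartier divisor. Put $K=K_V+\Theta+\M_V$.
\begin{enumerate}
\item If $D$ is $\pi$-nef and $aD-K$ is nef and log big over $U$ for some $a>0$, then $\mcO_V(mD)$ is $\pi$-generated for all $m\gg0$.
\item If $D-K$ is nef and log big over $U$, then $R^i\pi_*\mcO_V(D)=0$ for $i>0$, and $\pi_*\mcO_V(D)\to\pi_*\mcO_W(D)$ is surjective for every union $W$ of lc centers.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{FH}, for curves}]\label{FH}
Let $(V,\Theta)$ be a normal pair with $\Theta\ge0$, and let $C$ be a smooth projective curve which is an lc center. Let $k$ be the number of points of $C$ that lie on a non-klt center not containing $C$. Then $(K_V+\Theta)\cdot C\ge2g(C)-2+k$. The inequality is strict if the pair is not lc at some point of $C$.
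\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{FujWP}}]\label{WP}
Let $(V,\Theta)$ be a projective lc pair and $g\colon V\to T$ a surjective morphism to a smooth projective variety. For $m$ sufficiently divisible, $\mathcal V=g_*\mcO_V(m(K_{V/T}+\Theta))$ is weakly positive. That is, given an ample line bundle $H$ and $\alpha>0$, there is $\beta>0$ such that $(S^{\alpha\beta}\mathcal V)^{**}\otimes H^\beta$ is generically generated by global sections.
\end{theorem}

Finally we recall the basic properties of \emph{locally stable} morphisms; see \cite[Chapter 4, in particular 4.54--4.56]{Kol}. Let $(Y,B_Y)$ be a normal pair with $B_Y\ge0$ and let $f\colon Y\to Z$ be a projective equidimensional morphism onto a smooth variety. Then $f$ is locally stable if and only if each point $z\in Z$ is a stratum of a local snc divisor $\Sigma'$ such that $(Y,B_Y+f^*\Sigma')$ is lc near $Y_z$. In that case the following hold for every morphism $T\to Z$ from a smooth variety.
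\begin{enumerate}
\item[(S1)] The base change $(Y_T,B_T)\to T$ is locally stable, and $K_{Y_T/T}+B_T$ is the pullback of $K_{Y/Z}+B_Y$. The pair $(Y_T,B_T+f^*\Sigma_T)$ is slc for every snc divisor $\Sigma_T$ on $T$. It is normal if the generic fiber is.
\item[(S2)] The strata of $(Y_T,B_T)$, which we call the \emph{strata of $Y_T$}, dominate $T$. For general $t\in T$, the strata of $Y_t$ are the components of their fibers.
\item[(S3)] If $T'$ is a stratum of $\Sigma_T$, then by adjunction the strata of $Y_{T'}$ are the strata of $(Y_T,B_T+f^*\Sigma_T)$ with image $T'$. Consequently every stratum of this pair meets every fiber $Y_t$ in a union of strata of $Y_t$.
\end{enumerate}

\section{Properties of the family of leaves}\label{leaves}

In this section $(X,\Delta_X)$ is a projective klt pair and $(\mcF,B)$ is an lc foliated pair on $X$, with $\mcF$ algebraically integrable of rank $r$ and $0<r<\dim X$.

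\subsection{A locally stable model}
Take a Property $(*)$ modification $h_0\colon Y_0\to X$ \cite[Theorem 3.10]{ACSS}. Thus $h_0$ is birational, $h_0^{-1}\mcF$ is induced by a contraction $f_0\colon Y_0\to Z_0$, and the crepant boundary is $B_0=h_{0*}^{-1}B+\sum\epsilon(E)E$, where $E$ runs over the exceptional divisors. By Kodaira's lemma there are ample divisors $H$ on $X$ and $H_0$ on $Z_0$, and a divisor $0\le C_0\sim_\mbQ h_0^*H-f_0^*H_0$. After scaling them down, the sub-pair defined by
\[
K_{Y_0}+\Delta_0=h_0^*(K_X+\Delta_X)+C_0
\]
is sub-klt.

Weak semistable reduction (\cite{AK}, see also \cite[Theorem 2.2]{ACSS}) gives an alteration $p\colon Z\to Z_0$ and a projective birational model $\wt Y$ over the main component of $Y_0\times_{Z_0}Z$ with the following properties. The morphism $\wt f\colon(\wt Y,\wt\Sigma)\to(Z,\Sigma)$ is toroidal and flat with reduced fibers, and $(Z,\Sigma)$ is log smooth. The divisor $\wt\Sigma$ contains the preimage of $\Supp B_0\cup\Supp\Delta_0\cup\operatorname{Sing}Y_0$ and all horizontal divisors exceptional over $Y_0$. Write $\wt\Sigma=\wt\Sigma^h+\wt f^*\Sigma$. The pair $(\wt Y,\wt\Sigma^h+\wt f^*\Sigma')$ is lc for every local snc divisor $\Sigma'\ge\Sigma$ \cite[Proposition 2.16]{ACSS}, so $(\wt Y,\wt\Sigma^h)\to Z$ is locally stable.

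Let $\mu\colon\wt Y\to Y$ be the Stein factorization of $\wt Y\to X\times Z$, and let
\[
h\colon Y\to X,\qquad f\colon Y\to Z
\]
be the projections. Then $\mu$ is birational, $f$ is equidimensional, and $h$ is generically finite and is finite on every fiber of $f$. Define $\wt B$ by $K_{\wt Y/Z}+\wt B=\mu^*h^*(K_\mcF+B)$ and put $B_Y=\mu_*\wt B$. Here $K_{\wt Y/Z}$ is the canonical divisor of the induced foliation, because the fibers are reduced. Thus
\[
K_{Y/Z}+B_Y=h^*(K_\mcF+B).
\]
We keep the letters $f,h,\mu$ after base change.

\begin{lemma}\label{model}
The divisor $B_Y$ is effective and horizontal, $\wt B\le\wt\Sigma^h$, $\Supp\wt B\subseteq\wt\Sigma$, and $(Y,B_Y)\to Z$ is locally stable. If $T$ is smooth and projective, $T\to Z$ is generically finite onto its image and $\Xi$ is a stratum of $Y_T$, then $h(\Xi)$ is $X$ or an lc center of $(\mcF,B)$.
\end{lemma}

\begin{proof}
Lemma \ref{val}(1) gives $\wt B\le\wt\Sigma^h$. A horizontal prime divisor of $Y$ is generically \'etale over a prime divisor of $Y_0$, so its coefficient in $B_Y$ is a coefficient of $B_0$.

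Let $y$ be a general point of a vertical prime divisor of $Y$. Then $f$ is smooth at $y$ and $h|_{Y_{f(y)}}$ is unramified at $y$, so $h^*\Omega^r_X\to\Omega^r_{Y/Z}$ is onto at $y$. For divisible $m$, the natural map $(\Omega^r_X)^{\otimes m}\to\mcO_X(m(K_\mcF+B))$ then shows that a generator of $\omega_{Y/Z}^m$ is a regular section of $\omega^m_{Y/Z}(mB_Y)$ at $y$. So the vertical coefficients of $B_Y$ are nonnegative, hence zero.

The fibers of $\wt f$ over $Z\setminus\Sigma$ are irreducible. So a vertical prime divisor not in $\wt\Sigma$ is a pullback from $Z$ and is not $\mu$-exceptional. This gives $\Supp\wt B\subseteq\wt\Sigma$. Local stability follows from $\wt B\le\wt\Sigma^h$.

If $T$ does not dominate $Z$, its image is generically a stratum of a local snc divisor $\Sigma'$; otherwise put $\Sigma'=0$. By (S2) and (S3), the image of $\Xi$ in $Y$ is $Y$ or the closure of an lc center of $(Y,B_Y+f^*\Sigma')$. Now apply Lemma \ref{val}.
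\end{proof}

We also record the klt structure on this model. The crepant pullback of $\Delta_0$ to $\wt Y$ can be written as $\wt D-\wt f^*R$, where $\Supp\wt D\subseteq\wt\Sigma$ and $R\ge0$ has no component in $\Sigma$. The coefficients of $\wt D$ are less than $1$. Put $D_Y=\mu_*\wt D$ and $J=B_Y-D_Y$. The class of $\wt B-\wt D$ is pulled back from $X\times Z$. Hence $J$ is $\mbQ$-Cartier, $\mu^*J=\wt B-\wt D$, and
\begin{equation}\label{J}
J\sim_{\mbQ,X}f^*(K_Z-R+p^*H_0).
\end{equation}
The negative part of $\Delta_0$ is $h_0$-exceptional. This has two consequences.
\begin{enumerate}
\item[(E1)] A horizontal divisor with negative coefficient in $D_Y$ has coefficient $1$ in $B_Y$. So the horizontal part of $B_Y-\eta J$ is effective for $0<\eta\ll1$.
\item[(E2)] If a prime divisor $\Lambda\subseteq Y$ is not $h$-exceptional and has ramification index $e$ over $X$, then $\mult_\Lambda(D_Y-f^*R)\ge1-e$.
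\end{enumerate}

\subsection{Adjunction and rigidity}
Let $\Gamma\to Z$ be a nonconstant morphism from a smooth projective curve. An irreducible curve $\sigma\subseteq Y_\Gamma$ is \emph{stationary} if $h(\sigma)$ is a point. Such a curve dominates $\Gamma$.

After replacing $\Gamma$ by a finite cover we may assume that $\sigma$ is a section over $\Gamma$. We may also assume that $\Gamma$ lies on a smooth projective surface $T$, and that $\Gamma\to Z$ extends to a morphism $\tau\colon T\to Z$ whose image contains a general point of $Z$. Indeed, resolve a surface in $\Gamma\times Z$ through the graph and a general point, and take a smooth curve over the graph. Then $Y_T$ and $\wt Y_T$ are normal and $\wt Y_T\to Y_T$ is birational. We call this the \emph{standard position}. It is preserved by blowing up points of $T$.

\begin{lemma}\label{adj}
In standard position, let $(Y_T,\Theta)$ be a pair with $\Theta\ge0$ which is lc at the generic point of $\sigma$. Suppose that it has an lc center $W_1$ with $\sigma\subseteq W_1\subseteq Y_\Gamma$. Let $k$ be the number of points of $\sigma$ that lie on a non-klt center not containing $\sigma$. Then
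\[
(K_{Y_T}+\Theta)\cdot\sigma\ge2g(\Gamma)-2+k,
\]
with strict inequality if the pair is not lc at some point of $\sigma$.
\end{lemma}

\begin{proof}
Let $x=h(\sigma)$, and let $\lambda\ge0$ be the lc threshold of $\mathfrak m_x\mcO_{Y_T}$ at the generic point of $\sigma$. Let $H_x$ be the pullback of the average of many general hyperplane sections of $X$ through $x$. The pair $(Y_T,\Theta+\lambda H_x)$ is lc at the generic point of $\sigma$ and has an lc center $W_2$ with $\sigma\subseteq W_2\subseteq h^{-1}(x)$. Since $W_1\cap W_2$ is finite over $\Gamma$, the curve $\sigma$ is a component of it. So $\sigma$ is an lc center of this pair. As $H_x\cdot\sigma=0$, Theorem \ref{FH} gives the result.
\end{proof}

\begin{lemma}[Rigidity]\label{rigid}
Let $\sigma\subseteq Y_\Gamma$ be a stationary curve.
\begin{enumerate}
\item A stratum of $Y_\Gamma$ that meets $\sigma$ contains $\sigma$.
\item No other stationary curve in $Y_\Gamma$ meets $\sigma$.
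\item If a stratum $W$ of a fiber $Y_t$ meets $\sigma$, then there is a stratum $\Xi\supseteq\sigma$ of $Y_\Gamma$ with $h(\Xi)\subseteq h(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three claims can be checked after a finite base change, so assume standard position. Put $\Theta=B_T+f^*\Gamma$. Then $(K_{Y_T}+\Theta)\cdot\sigma=2g(\Gamma)-2$, and Lemma \ref{adj} gives (1).

Suppose that a second stationary curve $\sigma'$ meets $\sigma$. We may assume that it is also a section. Both curves map to the same point $x$. Let $\lambda$ and $\lambda'$ be their thresholds, as in the proof of Lemma \ref{adj}. By symmetry assume $\lambda\ge\lambda'$. Then $\sigma'$ is an lc center of $(Y_T,\Theta+\lambda'H_x)$, hence a non-klt center of $(Y_T,\Theta+\lambda H_x)$. This contradicts Lemma \ref{adj} for the latter pair and proves (2).

Suppose that (3) fails. An lc center of $(Y_T,\Theta)$ containing $\sigma$ contains a stratum of $Y_\Gamma$ containing $\sigma$. So neither such a center nor $Y_T$ is mapped into $h(W)$. Choose a hypersurface section $H_W\supseteq h(W)$ of $X$ containing none of their images. After blowing up $t\in T$, there is a smooth curve $\Gamma'$ that meets $\Gamma$ transversally and only at $t$. For $0<\eta\ll1$, the pair $(Y_T,\Theta+f^*\Gamma'+\eta h^*H_W)$ is lc at the generic point of $\sigma$. By (S3), it is lc at no point of $W$. Its degree on $\sigma$ is $2g(\Gamma)-1$, which contradicts the strict inequality in Lemma \ref{adj}.
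\end{proof}

\subsection{A local canonical bundle formula}
For a component $P$ of $\Sigma$, let $\mathcal C(P)$ be the set of components of $\wt f^*P$ with coefficient $0$ in $\wt B$. These are lc places of $(Y,B_Y+f^*\Sigma)$, and they include the strict transforms of all components of $f^*P$.

\begin{definition}[Local discriminant]\label{disc}
For $y\in f^{-1}(P)$ put
\[
\delta_y(P)=\max\{\mult_\Lambda\wt D:\Lambda\in\mathcal C(P),\ y\in\mu(\Lambda)\},
\]
and put $\delta_y(P)=0$ if $f(y)\notin P$. The \emph{local discriminant} at $y\in Y$ is the divisor $\Delta_y=\sum_P\delta_y(P)P$ on $Z$.
\end{definition}

Let $\sigma\colon\Gamma\to Y$ be a morphism from a smooth projective curve, and let $\gamma=f\circ\sigma$. Suppose that
\begin{equation}\label{const}
\delta_{\sigma(t)}(P)\text{ is independent of $t\in\Gamma$ whenever }P\supseteq\gamma(\Gamma).
\end{equation}
Write $\delta_\sigma(P)$ for this constant value, and define
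\[
\deg_\sigma\Delta=\sum_{P\supseteq\gamma(\Gamma)}\delta_\sigma(P)\deg\gamma^*P+\sum_{P\not\supseteq\gamma(\Gamma)}\ \sum_{t\in\Gamma}\delta_{\sigma(t)}(P)\mult_t\gamma^*P.
\]

\begin{proposition}\label{cbf}
If $\sigma$ satisfies \eqref{const} and $h\circ\sigma$ is constant, then
\[
\deg\gamma^*(K_Z-R+p^*H_0)+\deg_\sigma\Delta\le0.
\]
\end{proposition}

\begin{proof}
Throughout, $\eta>0$ is sufficiently small. For $y\in Y$ consider the $\mbQ$-Cartier divisors
\[
J_y=J+f^*\Delta_y,\qquad\Psi_y=\wt\Sigma^h-\wt B+\eta\mu^*J_y.
\]

\emph{Step 1. The divisor $\Psi_y$ is effective near $\mu^{-1}(y)$, and some component $\Phi_y$ of the fiber $\wt Y_{f(y)}$ meets $\mu^{-1}(y)$ and is not contained in $\Supp\Psi_y$.}

Let $\Lambda$ be a component of $\wt\Sigma$ meeting $\mu^{-1}(y)$. If it occurs in $\wt\Sigma^h-\wt B$, then its coefficient in $\Psi_y$ is positive. If it does not and is horizontal, the coefficient is $\eta(1-\mult_\Lambda\wt D)>0$. Otherwise $\Lambda\in\mathcal C(P)$ for some $P$, and the coefficient is $\eta(\delta_y(P)-\mult_\Lambda\wt D)\ge0$. For each $P\ni f(y)$, this vanishes for some such $\Lambda$.

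Let $\Sigma'\ge\Sigma$ be a local snc divisor having $z=f(y)$ as a stratum. The divisor $B_Y+f^*\Sigma'-\eta J_y$ is effective by (E1), and its crepant pullback is $\wt\Sigma^h+\wt f^*\Sigma'-\Psi_y$. So it defines a pair that is lc near $y$. For every component $P\ni z$ of $\Sigma'$, this pair has an lc center through $y$ inside $f^{-1}(P)$. Intersecting these centers gives an lc center through $y$ inside $Y_z$. The center on $\wt Y$ of a corresponding lc place lies in $\wt Y_z$ and meets $\mu^{-1}(y)$. It is not contained in $\Supp\Psi_y$, since $(\wt Y,\wt\Sigma^h+\wt f^*\Sigma')$ is lc. Take for $\Phi_y$ a component of $\wt Y_z$ containing it.

\emph{Step 2.} We may assume that $\sigma$ is nonconstant and in standard position. After blowing up $T$, the divisor $\Sigma_T=\Gamma\cup\tau^{-1}(\Sigma)$ is snc, and each component of $\Sigma_T-\Gamma$ meets $\Gamma$ at most once. By \eqref{const} there is a divisor $\Delta_T$, supported on $\Sigma_T$, that equals $\tau^*\Delta_{\sigma(t)}$ near each $t\in\Gamma$. We have $\Delta_T\cdot\Gamma=\deg_\sigma\Delta$. On $Y_T$ put
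\[
\Theta=B_T+f^*\Sigma_T-\eta\,(J|_{Y_T}+f^*\Delta_T).
\]
The vertical part of the term in parentheses lies over $\Sigma_T$, so $\Theta\ge0$ by (E1). Over a neighborhood of $\sigma(t)$, the crepant pullback of $\Theta$ to $\wt Y_T$ is $\wt\Sigma^h_T+\wt f^*\Sigma_T-\Psi_{\sigma(t)}|_{\wt Y_T}$. By Step 1 and (S1), $(Y_T,\Theta)$ is lc along $\sigma$.

At the generic point of $\Phi_{\sigma(t)}$, the morphism $\wt Y_T\to T$ is smooth and the crepant boundary is $\wt f^*\Sigma_T$. So every point $\sigma(t)$ lies on an lc center contained in $Y_\Gamma$, and one of these finitely many centers contains $\sigma$. Moreover, if $t$ is a node of $\Sigma_T$, then $\mu(\Phi_{\sigma(t)})$ is an lc center through $\sigma(t)$ contained in $Y_t$. Lemma \ref{adj} now gives
\[
(K_{Y_T}+\Theta)\cdot\sigma\ge(K_T+\Sigma_T)\cdot\Gamma.
\]
Since $K_{Y_T/T}+B_T$ is trivial on $\sigma$, this says that $J\cdot\sigma+\Delta_T\cdot\Gamma\le0$. We conclude by \eqref{J}.
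\end{proof}

\section{Basepoint free theorem}

We keep the notation of Section \ref{leaves}. Let $A$ be nef and log big with respect to $(\mcF,B)$, and assume that $L=K_\mcF+B+A$ is nef. Pullbacks of $A$ and $L$ are denoted by the same letters.

\subsection{Basepoint freeness along the leaves}
By Lemma \ref{model}, $A$ is big on every stratum of every fiber of $f$. By (S3), it is therefore log big over $Z$ with respect to $(Y,B_Y+f^*\Sigma')$ for every local snc divisor $\Sigma'$. Theorem \ref{RF}(1) shows that $L$ is semiample over $Z$. Let
\[
Y\xrightarrow{\ \psi\ }Q\xrightarrow{\ q\ }Z
\]
be the associated contraction. Then $L$ descends to a nef and $q$-ample divisor on $Q$, again denoted by $L$.

We have $-(K_Y+B_Y+f^*\Sigma')\sim_{\mbQ,Q}A$. By Theorem \ref{RF}(2) and (S3), for every $s\in Q$,
\begin{equation}\label{conn}
\text{a union of strata of $Y_{q(s)}$ meets $\psi^{-1}(s)$ in a connected set.}
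\end{equation}
Hence, among the strata of $Y_{q(s)}$ that meet $\psi^{-1}(s)$, one is contained in all the others. We call its points in $\psi^{-1}(s)$ the \emph{deep points over $s$}.

The next lemma is in the spirit of the positivity results of \cite{PX}.

\begin{lemma}\label{big}
Let $T$ be smooth and projective, and let $T\to Z$ be generically finite onto its image. Let $S\subseteq Q_T$ be a subvariety which is surjective and equidimensional over $T$. Let $\Xi$ be minimal among the strata of $Y_T$ with $\psi(\Xi)\supseteq S$. If $h|_\Xi$ is generically finite, then $L|_S$ is big.
\end{lemma}

\begin{proof}
Take a dlt modification of the normalization of $(Y_T,B_T)$, and let $\mcE$ be minimal among its strata mapping onto $\Xi$. Adjunction gives a dlt pair with $K_{\mcE/T}+B_\mcE+A\sim_\mbQ L$. The components of $\lfloor B_\mcE\rfloor$ map onto strata smaller than $\Xi$, so their images in $Q_T$ do not contain $S$.

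By Lemma \ref{model}, $A|_\Xi$ is nef and big. By Kodaira's lemma there are a $\mbQ$-Cartier divisor $G\ge0$ on $\mcE$ and an ample divisor $H_T$ on $T$ such that, for all $0<\eta\le1$,
\[
A\sim_\mbQ\eta G+\eta H_T+P_\eta\quad\text{on }\mcE,\qquad P_\eta\text{ semiample.}
\]
Let $\rho\colon\mcE'\to\mcE$ be a log resolution of $(\mcE,B_\mcE+G)$. Write $K_{\mcE'}+B'=\rho^*(K_\mcE+B_\mcE)+E'$, where $B',E'\ge0$ have no common component. Write $\rho^*G=G_1+G_2$, where $G_1$ is the part supported on $\lfloor B'\rfloor$. For small $\eta$ and general $P_\eta$, the boundary $\Theta=B'+\eta G_2+\rho^*P_\eta$ is lc, and
\[
K_{\mcE'/T}+\Theta\sim_\mbQ L-\eta H_T-\eta G_1+E'.
\]
Let $\mathcal V$ be the direct image on $T$ of $\mcO(m(K_{\mcE'/T}+\Theta))$, with $m$ divisible.

Let $S'$ be the normalization of a subvariety lying over $S$ in the Stein factorization of $\mcE\to Q_T$, and let $g\colon S'\to T$ be the projection. Since $E'$ is $\rho$-exceptional, restriction of sections gives a map
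\[
\mathcal V\to g_*\mcO_{S'}(m(L-\eta H_T)).
\]
This map is nonzero for small $\eta$. Indeed, the image of $G_1$ in $Q_T$ does not contain $S$, and $L$ is ample over $T$. So, locally over $T$, some multiple $kL$ has a section on $Q_T$ that is nonzero on $S$ and whose divisor on $\mcE'$ is at least $G_1$. It suffices to take $\eta\le1/k$.

As $g$ is equidimensional, direct images of line bundles under $g$ are reflexive. Theorem \ref{WP} therefore shows that $L-\eta H_T$ is pseudoeffective on $S'$. Since $L+\eta H_T$ is ample on $Q_T$, the divisor $L|_S$ is big.
\end{proof}

\begin{proposition}\label{lift}
Let $C\subseteq Q$ be an irreducible curve with $L\cdot C=0$, and let $y$ be a deep point over a point of $C$. Then there is an irreducible curve in $Y$ through $y$ that maps onto $C$, is contracted by $h$, and consists of deep points.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the normalization of $C$. The map $\Gamma\to Z$ is nonconstant, and we have a section $c\colon\Gamma\to Q_\Gamma$. Let $\Xi$ be minimal among the strata of $Y_\Gamma$ with $\psi(\Xi)\supseteq c(\Gamma)$. By Lemma \ref{big}, $h|_\Xi$ is not generically finite. So every point of $\Xi$ lies on a stationary curve in $\Xi$, which is unique by Lemma \ref{rigid}(2).

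We claim that if $\ell\subseteq\Xi$ is an irreducible curve with $L\cdot\ell=0$, then all stationary curves meeting $\ell$ have the same image in $Q_\Gamma$, and this image contains $\psi(\ell)$. This is clear if $\ell$ is stationary. Otherwise $\Xi\cap h^{-1}(h(\ell))$ has dimension two, and one of its components $\Pi$ contains infinitely many of these curves. Then $\Pi\supseteq\ell$. The fibers of $\Pi\to h(\ell)$ have pure dimension one, so $\Pi$ contains all stationary curves meeting $\ell$. Since $L$ is numerically trivial on $\Pi$ and is $q$-ample, $\psi(\Pi)$ is an irreducible curve. The claim follows.

Put $\Xi'=\Xi\cap\psi^{-1}(c(\Gamma))$. Its fibers $\Xi'_t$ are connected by (S3) and \eqref{conn}. Apply the claim to a curve in $\Xi'$ dominating $\Gamma$, and then to chains of curves in the fibers. We find that the stationary curve through any point of $\Xi'$ lies in $\Xi'$.

It remains to show that $\Xi'_t$ is the set of deep points over $c(t)$. Let $W$ be the smallest stratum of $Y_t$ meeting $\psi^{-1}(c(t))$. It lies in every component of $\Xi_t$ that meets this fiber. So $W$ meets a stationary curve $\sigma\subseteq\Xi'$. By Lemma \ref{rigid}(3), there is a stratum $\Xi_1\supseteq\sigma$ with $h(\Xi_1)\subseteq h(W)$. Since $\Xi\cap\Xi_1$ is a union of strata, the minimality of $\Xi$ gives $\Xi\subseteq\Xi_1$. Hence $\dim\Xi_t\le\dim h(\Xi)\le\dim W$. Thus $W$ is the only component of $\Xi_t$ meeting $\psi^{-1}(c(t))$, as required.
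\end{proof}

For $s\in Q$, define $\delta_s(P)$ and $\Delta_s$ as in Definition \ref{disc}, with $\psi\mu(\Lambda)$ in place of $\mu(\Lambda)$. Fix a rational number $0<c<1$ which bounds the coefficients of $\wt D$ from above. Since $p^*H_0$ is nef and big, we can write $p^*H_0\sim_\mbQ H_Z+E_Z$, with $H_Z$ ample and $E_Z$ an arbitrarily small multiple of a fixed effective divisor. By (S2), we may arrange that $(Y,B_Y+\frac2{1-c}f^*E_Z)$ is lc. Taking a convex combination with $(Y,B_Y+f^*\Sigma)$ and $(Y,B_Y)$, we see that
\begin{equation}\label{lcY}
(Y,B_Y+f^*(c\Sigma+E_Z))\text{ is lc, and its lc places are those of }(Y,B_Y).
\end{equation}
Put $\omega=q^*(K_Z-R+E_Z)$.

\begin{corollary}\label{curves}
Let $C\subseteq Q$ be an irreducible curve with $L\cdot C=0$.
\begin{enumerate}
\item If $q(C)\subseteq P$, $\Lambda\in\mathcal C(P)$ and $\psi\mu(\Lambda)$ meets $C$, then $\psi\mu(\Lambda)\supseteq C$.
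\item With $\deg_C\Delta$ defined as before from the divisors $\Delta_s$, we have
\[
\omega\cdot C+\deg_C\Delta\le-q^*H_Z\cdot C.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By (S3), the fibers of $\mu(\Lambda)\to P$ are unions of strata. So a deep point $y$ lies in $\mu(\Lambda)$ if and only if $\psi(y)\in\psi\mu(\Lambda)$. In particular $\Delta_y=\Delta_{\psi(y)}$. Let $\sigma\colon\Gamma\to Y$ be the normalization of a lift of $C$ given by Proposition \ref{lift}.

In (1), the morphism $\Lambda\to P$ is equidimensional onto a smooth variety, hence universally open. So all components of $\mu(\Lambda)\times_P\Gamma$ dominate $\Gamma$, and by (S2) they are strata of $Y_\Gamma$. Now (1) follows from Lemma \ref{rigid}(1). Thus $\sigma$ satisfies \eqref{const}, and (2) is Proposition \ref{cbf}.
\end{proof}

\subsection{The $L$-trivial classes}
Call two points of $Q$ \emph{equivalent} if they are equal or are joined by a chain of $L$-trivial curves. Let $\mcR\subseteq Q\times Q$ be this relation. A subset of $Q$ is \emph{saturated} if it is a union of classes, and $\widehat S$ denotes the saturation of a subset $S$.

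Let $\bar h\colon Y\to\bar X$ be the Stein factorization of $h$. The fibers of $\bar h$ are connected and $L$ is trivial on them. So, by Proposition \ref{lift}, the class of $s$ is $\psi(\bar h^{-1}(\bar h(y)))$ for any deep point $y$ over $s$. It follows that $\mcR$ is the image of $Y\times_{\bar X}Y$. In particular $\mcR$ is closed, saturations of closed sets are closed, and the two pullbacks of $L$ to $\mcR$ are numerically equivalent. Also, $L$ is numerically trivial on each class, so $q^*H_Z$ is ample on each class.

\begin{lemma}\label{quot}
Let $\mcB\subseteq Q$ be closed, saturated and nonempty. Then there are a smooth projective variety $V$, a big divisor $L_V$ on $V$, a dense open set $V^\circ\subseteq V$ and a reduced closed subscheme $\mcG\subseteq Q\times V$ with the following properties, where $\mcG^\circ$ is the part of $\mcG$ over $V^\circ$.
\begin{enumerate}
\item The first projection is a finite bijection from $\mcG^\circ$ onto a nonempty saturated open subset $\mcB^\circ\subseteq\mcB$. It maps the fibers of $\mcG^\circ\to V^\circ$ onto classes.
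\item $L\cdot C=L_V\cdot C$ for every irreducible curve $C\subseteq\mcG$ meeting $\mcG^\circ$.
\end{enumerate}
These properties persist when $V^\circ$ is shrunk.
\end{lemma}

\begin{proof}
Choose an irreducible closed set $S\subseteq\mcB$ with $\widehat S$ maximal. Among the irreducible closed sets with this saturation, choose $S$ so as to minimize first $\dim q(S)$ and then $\dim S$. Let $\mcB_1$ be the saturation of the union of those components of $\mcB$ that are not contained in $\widehat S$. By maximality, $S\not\subseteq\mcB_1$. By minimality, $S$ is not contained in the saturation of a proper closed subset of $S$.

We claim that $L|_S$ is big. Let $T\to q(S)$ be a resolution that flattens $S$, and choose $\Xi$ as in Lemma \ref{big} for the strict transform of $S$. Let $\bar\Xi$ be its image in $Y$. Suppose that $h|_{\bar\Xi}$ is not generically finite. Its fibers are then positive-dimensional and finite over $q(S)$, so they all meet $f^{-1}(T_1)$, where $T_1\subsetneq q(S)$ is a hyperplane section. Hence every class in $\widehat S$ meets $q^{-1}(T_1)$. So some component of $\widehat S\cap q^{-1}(T_1)$ has saturation $\widehat S$, against the choice of $S$. The claim now follows from Lemma \ref{big}.

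Thus the $L$-trivial curves of $S$ lie in a proper closed subset. Consequently the first projection $(\mcR\cap(S\times S))_{\rm red}\to S$ is finite and \'etale, of some degree $d$, over a dense open set $S^\circ$. We may assume that $S^\circ$ is the intersection of $S$ with a saturated open set and is disjoint from $\mcB_1$. We obtain a morphism $S^\circ\to\operatorname{Sym}^dS$ whose fibers are the intersections of $S^\circ$ with the classes.

By flattening, there are a smooth projective model $V$ of its image, a normal variety $\bar S$ with a birational morphism to $S$, and a finite morphism $\pi\colon\bar S\to V$ of degree $d$ which agrees generically with this map. Choose $V^\circ$ so that $\pi$ is \'etale over it and $\pi^{-1}(V^\circ)$ lies over the part of $S^\circ$ where $\bar S\to S$ is an isomorphism. Let $\mcG$ be the image of $\mcR\times_Q\bar S$ in $Q\times V$. Then (1) holds, with $\mcB\setminus\mcB^\circ$ equal to the union of $\mcB_1$ and the saturation of $S\setminus\pi^{-1}(V^\circ)$. Finiteness holds because $\mcG^\circ=\mcG\cap(\mcB^\circ\times V)$.

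The divisor $L_V=\frac1d\pi_*L$ is big. For $C$ as in (2), take a smooth curve $C'$, finite over $C$, such that $C'\to V$ has $d$ lifts to $\bar S$. The degree of the norm $\pi_*L$ on $C'$ is the sum of the degrees of $L$ on these lifts. Each lift is $\mcR$-related to $C'\to Q$, so each of these degrees equals $L\cdot C'$. This proves (2).
\end{proof}

\subsection{Gluing the local discriminants}
A \emph{model} of $Q$ is a normal projective variety with a birational morphism to $Q$. We identify a $\mbQ$-Cartier divisor on a model with its pullbacks. For two such divisors, we can write $G-G'=G^+-G^-$ on a suitable model, where $G^\pm\ge0$ are $\mbQ$-Cartier with disjoint supports. We set $\min(G,G')=G-G^+=G'-G^-$.

For a prime divisor $\Lambda\subseteq Y$, let $\ord_\Lambda G$ be the coefficient of $\Lambda$ in the pullback of $G$ to a model of $Y$. Put $m_\Lambda=\mult_\Lambda D_Y$ if $\Lambda$ is vertical over $Z$, and $m_\Lambda=0$ otherwise. By the definition of $\Delta_s$,
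\begin{equation}\label{lower}
\ord_\Lambda q^*\Delta_s\ge m_\Lambda\quad\text{for all }s\in\psi(\Lambda).
\end{equation}

\begin{proposition}\label{glue}
There is a $\mbQ$-Cartier divisor $G$ on a model of $Q$ such that
\begin{enumerate}
\item[(a)] $NL-\omega-G$ is nef for $N\gg0$;
\item[(b)] $\ord_\Lambda G\ge m_\Lambda$ for every prime divisor $\Lambda\subseteq Y$;
\item[(c)] every $s\in Q$ has a neighborhood over which $G\le q^*\Delta_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a closed saturated set $\mcB\subseteq Q$ \emph{admissible} if $\mcB=Q$, or if there is a divisor $G$ that satisfies (a) and (b), and satisfies (c) for $s\notin\mcB$. By noetherian induction it suffices to show that a nonempty admissible set $\mcB$ contains a smaller one. Apply Lemma \ref{quot} to $\mcB$, and put $\mcB'=\mcB\setminus\mcB^\circ$ and $U=Q\setminus\mcB'$. We will shrink $V^\circ$ in Step 1, and then show that $\mcB'$ is admissible.

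\smallskip
\emph{Step 1: the local discriminants along $\mcB^\circ$.}
For $\Lambda\in\mathcal C(P)$, consider the closed subset $\mcB^\circ\cap\psi\mu(\Lambda)$ of $\mcB^\circ\cap q^{-1}(P)$. By Corollary \ref{curves}(1), its complement is closed in each fiber over $V^\circ$. Taking closures commutes with restriction to general fibers, so after shrinking $V^\circ$ the complement is closed. Since $L_V$ is big, we may also assume that $V^\circ$ is affine and is the complement of an effective Cartier divisor $C_V\sim_\mbQ m_0L_V$, with $m_0>0$.

Every $s\in\mcB^\circ$ now has a neighborhood $U_s\subseteq U$ such that, near each $s'\in U_s$,
\begin{equation}\label{usc}
q^*\Delta_{s'}\le q^*\Delta_s,\quad\text{with equality if }s'\in\mcB^\circ.
\end{equation}
Indeed, remove from $U$ the sets $q^{-1}(P)$, $\psi\mu(\Lambda)$ and $(\mcB^\circ\cap q^{-1}(P))\setminus\psi\mu(\Lambda)$ that do not contain $s$.

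So for divisible $m$, the restrictions of the sheaves $\mcO_{U_s}(-m(\omega+q^*\Delta_s))$ glue to a line bundle $\mathcal A$ on $\mcB^\circ$. By Corollary \ref{curves}(2), $\mathcal A(-mq^*H_Z)$ is nef on each class. Hence $\mathcal A$ is ample on each class. Since $V^\circ$ is affine, after replacing $m$ by a multiple we may assume that the pullback of $\mathcal A$ to $\mcG^\circ$ is globally generated.

\smallskip
\emph{Step 2: the correction over $U$.}
Suppose first that $\mcB\ne Q$, and let $G$ be the given divisor. By \eqref{usc} and (c), we have $\min(G,q^*\Delta_s)=G$ over $U_s\setminus\mcB$. So the divisors $\min(G,q^*\Delta_s)$ over $U_s$ and $G$ over $Q\setminus\mcB$ agree on overlaps. They define a divisor $G_1$ on a blow-up of the part of our model over $U$, namely the blow-up of the fractional ideal given over $U_s$ by $\mcO+\mcO(m(G-q^*\Delta_s))$, with $m$ divisible. The divisor $E=G-G_1$ is effective and is supported over $\mcB^\circ$. Near a point of $\Supp E$ over $s$, we have $G_1=q^*\Delta_s$.

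Choose a smooth model $Q_1$ of $Q$ on which $G$ is defined and on which $E$ is defined over $U$. Extend $E$ by taking closures, and extend $G_1$ as $G-E$. We may assume that $S=\Supp E$ is snc. If $E=0$, then $G$ itself shows that $\mcB'$ is admissible, so assume $E\ne0$.

If $\mcB=Q$, the divisors $q^*\Delta_s$ glue on $U$. In this case let $G_1$ be any extension of the glued divisor to a smooth model $Q_1$, and put $S=Q_1$.

\smallskip
\emph{Step 3: cut-off divisors on $S$.}
Let $S^\circ$ be the part of $S$ over $U$. It is dense in $S$ and seminormal, so $S^\circ\to\mcB^\circ$ lifts to $\mcG^\circ$. For divisible $m$ we obtain a proper morphism $\rho\colon S^\circ\to V^\circ$ and a morphism $\varphi\colon S^\circ\to\mbP^l$ with
\[
\varphi^*\mcO(1)\cong\mcO(-m(\omega+G_1))|_{S^\circ}.
\]
Blow up $Q_1$ over $\mcB'$ and replace $S$ and $E$ by their strict transforms, keeping $G_1=G-E$ when $\mcB\neq Q$. In this way we may assume that $\rho$ and $\varphi$ extend to morphisms $S\to V$ and $S\to\mbP^l$, and that $Q_1$ is still smooth.

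The Cartier divisor $C_S=\rho^*C_V$ has support $S\setminus S^\circ$. General complete intersection curves span the space of curve classes of each component of $S$, so Lemma \ref{quot}(2) gives $C_S\equiv m_0L|_S$. The isomorphism above gives $-m(\omega+G_1)|_S\sim\varphi^*\mcO(1)+F_0$, where $F_0$ is a Cartier divisor on $S$ supported in $C_S$. Choose positive integers $j,j'$ such that $F_1=F_0+jC_S$ and $F_2-F_1$ are effective, where $F_2=j'C_S$. Then for each $k>0$,
\begin{equation}\label{nefS}
(NL-\omega-G_1)|_S-\tfrac1mF_1-kF_2\quad\text{is nef for }N\gg0.
\end{equation}

If $\mcB=Q$, take $G'=G_1+\frac1mF_1+kF_2$. It satisfies (a) by \eqref{nefS}, and it satisfies (c) over $U$. By \eqref{lower}, it satisfies (b) when $\psi(\Lambda)\not\subseteq\mcB'$. There are finitely many other $\Lambda$, and they have $\ord_\Lambda F_2>0$. So (b) holds for $k\gg0$, and this case is finished.

\smallskip
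\emph{Step 4: the case $\mcB\ne Q$.}
Let $\mathfrak a_1\supseteq\mathfrak a_2\supseteq\mcO_{Q_1}(-S)$ be the ideals in $\mcO_{Q_1}$ of the subschemes $F_1,F_2\subseteq S$. Take a model $\nu\colon Q_2\to Q_1$ on which $\mathfrak a_i\mcO_{Q_2}=\mcO_{Q_2}(-A_i)$ is invertible for $i=1,2$. Then $0\le A_1\le A_2\le\nu^*S$. For $k$ larger than the coefficients of $E$, put
\[
G_2=G_1+\tfrac1mA_1+kA_2,\qquad G'=\min(G,G_2).
\]
We have $G-G_2\le k(\nu^*S-A_2)$. So $G-G'$ is supported over the reduced scheme $S_2=\Supp(\nu^*S-A_2)$, which maps to $S$. The surjection $\nu^*\mathfrak a_i\to\mcO_{S_2}(-A_i)$ kills the image of $\mcO(-S)$, since $S_2\subseteq\Supp(\nu^*S-A_i)$. It therefore induces an isomorphism between $\mcO_{S_2}(-A_i)$ and the pullback of $\mathfrak a_i/\mcO(-S)=\mcO_S(-F_i)$. By \eqref{nefS}, $NL-\omega-G_2$ is nef on $S_2$ for $N\gg0$.

We check (a) for $G'$ on a model where $G-G'$ and $G_2-G'$ have disjoint supports. If a curve $C$ is not contained in $\Supp(G-G')$, then
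\[
(NL-\omega-G')\cdot C\ge(NL-\omega-G)\cdot C\ge0.
\]
Otherwise $C$ maps into $S_2$ and $G'\cdot C=G_2\cdot C$, so the degree is again nonnegative.

Over $U$ we have $G'=G_1$. This gives (c) for $s\notin\mcB'$ and, by \eqref{lower}, it gives (b) when $\psi(\Lambda)\not\subseteq\mcB'$. Consider one of the finitely many other $\Lambda$. Either $\ord_\Lambda E=0$, or the center of $\Lambda$ on $Q_1$ lies in $S\setminus S^\circ$ and $\ord_\Lambda A_2>0$. In both cases $\ord_\Lambda G'=\ord_\Lambda G\ge m_\Lambda$ for $k\gg0$. Hence $\mcB'$ is admissible.
\end{proof}

\subsection{Basepoint freeness for lc pairs}

\begin{theorem}\label{structure}
Let $X$ be a normal projective variety of klt type and $(\mcF,B)$ an lc foliated pair on $X$, with $\mcF$ algebraically integrable. Suppose that $A$ is nef and log big and that $L=K_\mcF+B+A$ is nef. Then there are $N>0$ and a generalized lc pair $(X,\Theta,\M)$ with $\Theta\ge B$ and
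\[
K_X+\Theta+\M_X\sim_\mbQ K_\mcF+B+NL,
\]
all of whose lc places are non-invariant lc places of $(\mcF,B)$.
\end{theorem}

\begin{proof}
If $\mcF=T_X$, take $\Theta=B$ and $\M=\overline{NL}$. If $\mcF=0$, then $B=0$ and $L$ is ample by the Nakai--Moishezon criterion. In that case take $\Theta=\Delta_X$ and $\M=\overline{NL-K_X-\Delta_X}$. So we may use the constructions above.

Let $G$ and $N$ be as in Proposition \ref{glue}. Let $Y'$ be a resolution of $Y$ that maps to the model carrying $G$, and let $B'$ be the crepant pullback of $B_Y$. Omitting pullbacks from the notation, put
\[
\Theta'=B'-R+E_Z+G,\qquad M'=NL-\omega-G.
\]
Then $M'$ is nef and $K_{Y'}+\Theta'+M'\sim_\mbQ K_\mcF+B+NL$. By (c) we have $G\le c\Sigma$. Since $R\ge0$, \eqref{lcY} shows that $(Y',\Theta')$ is sub-lc and that its lc places are lc places of $(Y,B_Y)$. These dominate $Z$ by (S2). By Lemma \ref{val}, they lie over non-invariant lc places of $(\mcF,B)$.

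Let $\Lambda\subseteq Y$ be a prime divisor lying over a prime divisor $\Lambda_0\subseteq X$, with ramification index $e$. If $\Lambda$ is horizontal, then $e=1$, and (b) gives $\mult_\Lambda\Theta'\ge\mult_{\Lambda_0}B$. If $\Lambda$ is vertical, then $\mult_{\Lambda_0}B=0$, and (b) and (E2) give $\mult_\Lambda\Theta'\ge1-e$. In both cases
\begin{equation}\label{eff}
1-\frac{1-\mult_\Lambda\Theta'}e\ge\mult_{\Lambda_0}B.
\end{equation}

It remains to descend to $X$. Take a Galois closure of $\mathbb C(Y)/\mathbb C(X)$, with group $\mathfrak G$, and a normal projective model $\hat Y\to Y'$ of it on which $\mathfrak G$ acts. Average over $\mathfrak G$ the crepant pullback of $\Theta'$ and the pullback of $M'$. The averages descend to a sub-pair $(X',\Theta_{X'})$ and a nef $\mbQ$-Cartier divisor $M_{X'}$ on the birational model $X'=\hat Y/\mathfrak G$ of $X$. They satisfy
\[
K_{X'}+\Theta_{X'}+M_{X'}\sim_\mbQ K_\mcF+B+NL.
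\]
The log discrepancy of a divisor $E_0$ with respect to $(X',\Theta_{X'})$ is an average of the numbers $a(E)/e$. Here $E$ runs over the divisors over $Y'$ lying above $E_0$, $a(E)$ is the log discrepancy with respect to $(Y',\Theta')$, and $e$ is the ramification index. So $(X',\Theta_{X'})$ is sub-lc, and its lc places are non-invariant lc places of $(\mcF,B)$. By \eqref{eff}, the pushforward $\Theta$ of $\Theta_{X'}$ to $X$ satisfies $\Theta\ge B$. Take $\M=\overline{M_{X'}}$.
\end{proof}

\begin{theorem}\label{bpf}
Let $X$ and $(\mcF,B)$ be as in Theorem \ref{structure}. Let $L$ be a nef Cartier divisor such that $A=aL-(K_\mcF+B)$ is nef and log big for some $a>0$. Then $|mL|$ is basepoint free for all $m\gg0$.
\end{theorem}

\begin{proof}
After increasing $a$, we may assume that it is an integer. Theorem \ref{structure}, applied to $aL$, gives a generalized lc pair with
\begin{equation}\label{final}
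(N+1)aL-(K_X+\Theta+\M_X)\sim_\mbQ A.
\end{equation}
Its lc centers are lc centers of $(\mcF,B)$, so $A$ is nef and log big with respect to it. The result follows from Theorem \ref{RF}(1).
\end{proof}

\section{Applications}

In the corollaries below, $X$ is a normal projective variety of klt type and $(\mcF,B)$ is an lc foliated pair on $X$, with $\mcF$ algebraically integrable.

\begin{corollary}[Abundance]\label{abundance}
If $K_\mcF+B$ is nef and log big, then it is semiample. In particular, its section ring is finitely generated.
\end{corollary}

\begin{proof}
Apply Theorem \ref{bpf} to a Cartier multiple $L$ of $K_\mcF+B$, with $a=2$.
\end{proof}

\begin{corollary}[Vanishing and contraction]\label{cont}
Let $L$ and $A$ be as in Theorem \ref{bpf}, and let $\phi\colon X\to W$ be the contraction defined by $L$.
\begin{enumerate}
\item $H^i(X,\mcO_X(mL))=0$ for $i>0$ and $m\gg0$, and $R^i\phi_*\mcO_X=0$ for $i>0$.
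\item If all lc places of $(\mcF,B)$ are invariant, or if $A$ is ample, then $W$ is of klt type.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from \eqref{final} and Theorem \ref{RF}(2). In the first case of (2), the pair $(X,\Theta,\M)$ is generalized klt. In the second case, replace it by a nearby convex combination with $(X,\Delta_X)$. This makes it generalized klt and keeps the left side of \eqref{final} ample. In both cases Kodaira's lemma gives a klt pair $(X,\Theta_1)$ with $K_X+\Theta_1\sim_\mbQ(N+1)aL\sim_{\mbQ,W}0$. The base of a contraction with such a pair is of klt type by \cite[Theorem 0.2]{Amb}.
\end{proof}

\begin{corollary}[Weak Fano foliations]
If $-(K_\mcF+B)$ is nef and log big, then every nef Cartier divisor on $X$ is semiample, and $H^i(X,\mcO_X)=0$ for $i>0$.
\end{corollary}

\begin{proof}
For every nef $L$, including $L=0$, the divisor $L-(K_\mcF+B)$ is nef and log big. Apply Theorem \ref{bpf} and Corollary \ref{cont}(1).
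\end{proof}

We end with the two examples mentioned in the introduction.

\begin{example}\label{sharp}
Let $C$ be a smooth projective curve of genus at least two, let $S=C\times C$ with diagonal $D$, and let $M=p_1^*K_C+D$. Then $M$ is nef and big, and $D$ is the only curve on which it is trivial. By \cite[Theorem 3.0]{Kee}, $M$ is not semiample. Let $X=S\times\mbP^1$ and $\mcF=T_{X/S}$, and let $L$ be the pullback of $M$. The lc centers of $\mcF$ are the products $W\times\mbP^1$ with $W\subsetneq S$ irreducible. The divisor $L-K_\mcF$ is nef and big, ample on every leaf, and big on every lc center except $D\times\mbP^1$. Yet $L$ is not semiample.
\end{example}

\begin{example}\label{nonklt}
Let $S_0$ be a normal projective surface with one singular point, whose minimal resolution consists of a smooth rational curve $E$ with $E^2\le-3$ and four disjoint $(-2)$-curves $C_1,\dots,C_4$, each meeting $E$ once. This singularity is lc and not klt. Contracting only $E$ gives a klt surface $S\to S_0$. The pair $(S,\frac12\sum C_i)$ is crepant to $S_0$, and its only lc center is the image $x$ of $E$.

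Let $X=S\times\mbP^1$, $\mcF=T_{X/\mbP^1}$ and $B=\frac12\sum C_i\times\mbP^1$. The lc centers of $(\mcF,B)$ are $\{x\}\times\mbP^1$, the leaves $S\times\{t\}$ and the points $(x,t)$. So the pullback $L$ of an ample divisor on $S_0\times\mbP^1$ satisfies the hypotheses of Theorem \ref{bpf} for $a\gg0$. The image $S_0\times\mbP^1$ is not of klt type. By Corollary \ref{cont}(2), no multiple of $L$ is the sum of an ample divisor and the log canonical divisor of an algebraically integrable lc foliated pair on $X$.
\end{example}

\begin{thebibliography}{CHL+25}

\bibitem[AK]{AK} D. Abramovich and K. Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. 139 (2000).

\bibitem[Amb]{Amb} F. Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. 141 (2005).

\bibitem[ACSS]{ACSS} F. Ambro, P. Cascini, V. V. Shokurov and C. Spicer, \emph{Positivity of the moduli part}, arXiv:2111.00423.

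\bibitem[CHL+24]{CHL24} P. Cascini, J. Han, J. Liu, F. Meng, C. Spicer, R. Svaldi and L. Xie, \emph{Minimal model program for algebraically integrable adjoint foliated structures}, arXiv:2408.14258.

\bibitem[CHL+25]{CHL25} P. Cascini, J. Han, J. Liu, F. Meng, C. Spicer, R. Svaldi and L. Xie, \emph{On finite generation and boundedness of adjoint foliated structures}, arXiv:2504.10737.

\bibitem[CS21]{CS21} P. Cascini and C. Spicer, \emph{MMP for co-rank one foliations on threefolds}, Invent. Math. 225 (2021).

\bibitem[CS23]{CS23} P. Cascini and C. Spicer, \emph{MMP for algebraically integrable foliations}, arXiv:2303.07528.

\bibitem[CS25]{CS25} P. Cascini and C. Spicer, \emph{On base point freeness for rank one foliations}, arXiv:2509.03109.

\bibitem[CD]{CD} P. Chaudhuri and O. Das, \emph{A basepoint free theorem for algebraically integrable foliations}, arXiv:2307.03530.

\bibitem[CM]{CM} P. Chaudhuri and R. Mascharak, \emph{Log canonical minimal model program for corank one foliations on threefolds}, arXiv:2410.05178.

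\bibitem[CLX]{CLX} B. Chen, J. Liu and L. Xie, \emph{Vanishing theorems for generalized pairs}, arXiv:2305.12337.

\bibitem[CHLX]{CHLX} G. Chen, J. Han, J. Liu and L. Xie, \emph{Minimal model program for algebraically integrable foliations and generalized pairs}, arXiv:2309.15823.

\bibitem[Fuj11]{Fuj11} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. 47 (2011).

\bibitem[Fuj16]{FujRF} O. Fujino, \emph{Basepoint-free theorem of Reid--Fukuda type for quasi-log schemes}, Publ. Res. Inst. Math. Sci. 52 (2016).

\bibitem[Fuj17]{FujWP} O. Fujino, \emph{Notes on the weak positivity theorems}, in: Algebraic varieties and automorphism groups, Adv. Stud. Pure Math. 75 (2017).

\bibitem[FH]{FH} O. Fujino and K. Hashizume, \emph{Adjunction and inversion of adjunction}, Nagoya Math. J. 249 (2023).

\bibitem[Kee]{Kee} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. 149 (1999).

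\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge Tracts in Math. 231, Cambridge Univ. Press, 2023.

\bibitem[LMX]{LMX} J. Liu, F. Meng and L. Xie, \emph{Minimal model program for algebraically integrable foliations on klt varieties}, arXiv:2404.01559.

\bibitem[PX]{PX} Zs. Patakfalvi and C. Xu, \emph{Ampleness of the CM line bundle on the moduli space of canonically polarized varieties}, Algebr. Geom. 4 (2017).

\bibitem[Xie]{Xie} L. Xie, \emph{Contraction theorem for generalized pairs}, arXiv:2211.10800.

\end{thebibliography}

\end{document}
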